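\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}
\title{Impulse Control of Non-Markovian Processes:\\ Which Costs Admit an Optimal Control?}
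\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the intervention costs for which the impulse control problem of a general
stochastic process always has a solution. The controller may intervene infinitely often,
and the cost $\psi$ is any subadditive Borel function. An optimal adapted control exists
for every filtration and every upper semicontinuous reward obeying a growth bound if and
only if the sublevel sets of $\psi$ are compact and the displacements of small cost lie
on a single line, along which they are charged proportionally. This covers fixed costs
and one-dimensional singular control without concavity. For all other costs, including
every norm in dimension at least two, existence fails already for a Brownian filtration
and a bounded continuous reward. We also prove that, in any filtration, every upper
semicontinuous functional of a sequence of impulses from a compact set admits an optimal
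strategy, provided it has an integrable upper bound.
\end{abstract}

\noindent AMS subject classifications: 93E20; 49N25; 60G40; 49J55.

\noindent\textbf{Keywords:} stochastic impulse control; singular control; randomized
strategies; extreme points; Tsirelson's equation.

\section{Introduction}
An impulse controller decides when to displace a randomly evolving system and by how much,
and pays for each displacement. For Markovian systems the classical tool is the theory of
quasi-variational inequalities (see Bensoussan and Lions (1984)). Djehiche, Hamad\`ene and
Hdhiri (2010) dispensed with the Markov property. Using Snell envelopes and reflected
BSDEs, they obtained an optimal strategy for a general process under four hypotheses: the
filtration is Brownian, the set of impulses is finite, the running reward is bounded, and
every impulse costs at least some $c>0$. Their method was carried over to risk-sensitive
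criteria by Hdhiri and Karouf (2011), and to execution delays by Djehiche \emph{et al.}
(2019) and Hamad\`ene and Hdhiri (2026). J\"onsson and Perninge (2020) allowed a compact
set of impulses, for Brownian functional equations with Lipschitz data. The most general
existence theorem of this kind that we know is due to Perninge (2020). It treats an
abstract reward, a quasi-left continuous filtration and a compact set of impulses, under
regularity assumptions on the values of the truncated problems. In all these works a
positive fixed cost keeps the interventions from accumulating. Without one, the problem
becomes a problem of singular control. The standard existence results then either use
convexity, as in Karatzas and Shreve (1984), or produce a weak solution on a new
probability space, as in Haussmann and Suo (1995) and Budhiraja and Ross (2006).

In this paper we give a necessary and sufficient condition on the cost for an optimal
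control to exist in the given filtration (Theorem~\ref{main}). Apart from compactness of
the sublevel sets, the condition is that cheap displacements be possible along at most one
line, at a proportional price. No assumption is made on the filtration beyond the usual
conditions, and the reward may be unbounded, discontinuous and non-concave. When the
condition fails, we construct a bounded continuous reward, adapted to a Brownian
filtration, for which no optimal control exists. For the Euclidean norm in the plane this
reward can even be taken Lipschitz in the state. If only finitely many impulses are
allowed, the necessary and sufficient condition becomes compact sublevel sets together with
a fixed cost (Corollary~\ref{finite}). Along the way we obtain an existence theorem for
arbitrary upper semicontinuous functionals of the impulse sequence
(Theorem~\ref{abstract}).

For existence we follow the approach to optimal stopping of Baxter and Chacon (1977),
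Edgar, Millet and Sucheston (1982) and Pennanen and Perkki\"o (2018): randomize, use
compactness, and take an extreme point. The difficulty is that in continuous time an
extreme randomized control need not be adapted (see Beiglb\"ock and Lacker (2018)). We
therefore take an extreme point of the set of optimal flows of \emph{marginal} laws. We
then draw two conditionally independent copies of the control, as in Yamada and Watanabe
(1971), and sort them without anticipation. The sorting extends the lattice operations
used for singular controls, for instance by Dianetti \emph{et al.} (2022). For
non-existence we force an optimal control to solve a discrete version of the equation of
Tsirelson (1975) (see Yor (1992)), by means of potentials of the kind used in Kantorovich
duality. Tsirelson's example was used earlier by Wang and Zhang (2017) to exhibit a drift
control problem without a strong optimum.

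Our method gives no Snell envelope representation of the optimal strategy, and we do not
treat an additional control of the drift. The results of J\"onsson and Perninge (2020) and
Perninge (2020) on state-dependent dynamics rest on $L^p$ estimates. Theorem~\ref{abstract}
covers such models only when their reward has a pathwise upper semicontinuous version.

The plan is the following. Section 2 collects the tools and Section 3 states the problem.
Section 4 introduces the sorting scheme, which Section 5 applies to impulse strategies.
Section 6 constructs the problems without a solution. Section 7 proves the main theorem and
discusses Lipschitz rewards. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries and notation}
We fix a horizon $T\in(0,\infty)$ and use the convention $0\cdot\infty=0$.
\begin{itemize}
\item A \emph{stochastic basis} is a complete probability space $(\Omega,\F,\PP)$ with a
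right-continuous filtration $(\F_t)_{0\le t\le T}$ containing the null sets. It is
\emph{Brownian} if $(\F_t)$ is the completed natural filtration of a Brownian motion $B$.
\item A \emph{path} is a c\`adl\`ag function $X$ on $[0,T)$, extended by $0$ to negative
times. We write $\Delta X_t=X_t-X_{t-}$, so that $\Delta X_0=X_0$.
\item A \emph{cost} is a Borel function $\psi:\R^l\to[0,\infty]$ such that $\psi(0)=0$ and
$\psi(\xi+\xi')\le\psi(\xi)+\psi(\xi')$. It need not be symmetric.
\item A function is \emph{inf-compact} if its sublevel sets at finite levels are compact.
It is then lower semicontinuous (l.s.c.). Upper semicontinuous is abbreviated u.s.c.
\item For a path $X$ and an interval $I\subset(-\infty,T)$,
\[
\Var_\psi(X;I)=\sup\Big\{\sum_{i=1}^n\psi(X_{s_i}-X_{s_{i-1}}):\ s_0<\dots<s_n\text{ in }I\Big\},
\]
and $\Var_\psi(X)=\Var_\psi(X;(-\infty,T))$. Refining a partition does not decrease the
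sum, and $\psi(X_t)\le\Var_\psi(X)$ for every $t$.
\end{itemize}

The next two lemmas are proved in the Appendix.

\begin{lem}\label{var}
Let $\psi$ be an inf-compact cost.
\begin{itemize}
\item[(i)] There is $K$ such that $|\xi|\le K\psi(\xi)$ whenever $\psi(\xi)\le1$. In
particular $\psi(\xi)>0$ for $\xi\ne0$.
\item[(ii)] $\Var_\psi(X)=\Var_\psi(X;(-\infty,t))+\psi(\Delta X_t)+\Var_\psi(X;[t,T))$
for all $t<T$.
\item[(iii)] If paths $X^k$ converge a.e.\ to a path $X$, then
$\Var_\psi(X)\le\liminf_k\Var_\psi(X^k)$.
\item[(iv)] Let $\Var_\psi(X)<\infty$ and $\eps>0$. Call a jump \emph{large} if
$\psi(\Delta X_s)\ge\eps$. There are finitely many large jumps. Let $X^\eps_t$ be the sum
of those up to time $t$, let $Y=X-X^\eps$, and let
\[
C^\eps_t=\Var_\psi(X;(-\infty,t])-\sum_{s\le t}\psi(\Delta X^\eps_s).
\]
Then every interval $[s,t]$ has a partition $(s_i)$ such that
$\psi(Y_{s_i}-Y_{s_{i-1}})\le C^\eps_{s_i}-C^\eps_{s_{i-1}}<\eps$ for all $i$.
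\end{itemize}
\end{lem}

\begin{lem}\label{modulus}
Let $f$ be a $[0,\infty]$-valued function on a metric space with distance $d$, and $p$ a
point. Let $\lambda$ be finite, with $\lambda\le f(p)$ and
$\lambda\le\liminf_{x\to p}f(x)$. Then there is a bounded, continuous, concave,
non-decreasing function $g$ on $[0,\infty)$ such that $g(0)=0$ and
$f+g(d(\cdot,p))\ge\lambda$.
\end{lem}

Let $E$ be a Polish space. For a probability kernel $Q(\omega,dz)$ from $(\Omega,\F)$ to
$E$, write $Q(f)=\int f(\omega,z)\,Q(\omega,dz)$. Kernels that agree a.s.\ are identified.
The \emph{stable topology} is the coarsest one for which $Q\mapsto\E\,Q(f)$ is continuous
whenever $f$ is bounded, jointly measurable and continuous in $z$. We need two standard
facts (see Jacod and M\'emin (1981), Valadier (1990), and Castaing \emph{et al.} (2004),
Chapters 2 and 4).

\begin{propo}\label{young}
(i) If $k:E\to[0,\infty]$ is inf-compact and $M<\infty$, then $\{Q:\E\,Q(k)\le M\}$ is
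compact.

(ii) If $f:\Omega\times E\to[-\infty,\infty)$ is jointly measurable, u.s.c.\ in $z$ and
bounded above by an integrable random variable, then $Q\mapsto\E\,Q(f)$ is u.s.c.
\end{propo}

\section{Formulation of the control problem}
The uncontrolled system is a measurable process $L$ with values in $\R^l$. A
\emph{control} is an adapted process $X$ whose trajectories are paths in $\R^l$. It
represents the cumulated displacement, and its reward is
\begin{equation}\label{J}
J(X)=\E\Big[\int_0^Th(t,\omega,L_t+X_t)\,dt-\Var_\psi(X)\Big].
\end{equation}
The expression in brackets is called the \emph{payoff}. It is set to $-\infty$ where
$\Var_\psi(X)=\infty$, and it is measurable because $\F$ is complete. A control is
\emph{optimal} if it maximizes $J$.

An \emph{impulse strategy} is a sequence $\delta=(\tau_n,\xi_n)_{n\ge1}$ of stopping times
$\tau_1\le\tau_2\le\dots\le T$ and $\F_{\tau_n}$-measurable impulses $\xi_n$. The date $T$
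means that no action is taken. The strategy is \emph{finite} if a.s.\ $\tau_n=T$ for large
$n$. It then defines the control $X_t=\sum_n\xi_n\ind_{[\tau_n\le t]}$. After merging
simultaneous impulses we have $\Var_\psi(X)=\sum_n\psi(\xi_n)\ind_{[\tau_n<T]}$, so
\eqref{J} extends the reward of Djehiche, Hamad\`ene and Hdhiri (2010). Forbidden
displacements have infinite cost. Subadditivity only expresses that a displacement may be
carried out by several simultaneous impulses; it is not assumed for the impulse costs of
Section 5.

\medskip\noindent\textbf{Assumption (A)}
\begin{itemize}
\item[(A1)] $h:[0,T]\times\Omega\times\R^l\to[-\infty,\infty)$ is jointly measurable and
u.s.c.\ in its last argument.
\item[(A2)] There are $\theta\in[0,1)$ and a measurable process $H\ge0$ with
$\E\int_0^TH_t\,dt<\infty$ such that $h(t,L_t+x)\le H_t+\theta\psi(x)/T$ for all
$(t,\omega,x)$.
\end{itemize}
Under (A), $J$ is well defined and bounded above. Discarding a null set, we assume that
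$\int_0^TH_t\,dt$ is finite everywhere.

\begin{definition}\label{loclin}
Given a unit vector $e$ and $a_+,a_-\in(0,\infty]$, put $a(s)=a_+s^++a_-s^-$ for $s\in\R$.
Define $\psi_0(se)=a(s)$, and $\psi_0=\infty$ outside the line $\R e$. A cost $\psi$ is
\emph{locally linear} if $\psi\wedge\eps=\psi_0\wedge\eps$ for some $\eps>0$ and some such
$\psi_0$. It has a \emph{fixed part} if $\inf_{\xi\ne0}\psi(\xi)>0$; this is the case
$a_+=a_-=\infty$.
\end{definition}

Examples of locally linear costs are $|\xi|+\ind_{[\xi\ne0]}$ on $\R^l$, the costs $|\xi|$
and $\min(|\xi|,1+|\xi|/2)$ on $\R$, and $|\xi|+\ind_{[\xi_2\ne0]}$ on $\R^2$. The costs
$|\xi|^\alpha$ with $0<\alpha<1$ are not locally linear, and neither is any norm when
$l\ge2$. If $\psi$ is locally linear, then
\begin{equation}\label{below}
\psi\le\psi_0 ,
\end{equation}
because $\psi(se)\le n\psi(se/n)=a(s)$ for large $n$ whenever $a(s)<\infty$.

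\section{A sorting scheme}
We first study strategies made of a sequence of impulses and a real path of finite
variation.

Let $U$ be a compact metric space. In $[0,T]\times U$ collapse $\{T\}\times U$ to a single
point $\partial$, whose date is $T$. Let $\V$ be the set of sequences $v=(t_n,b_n)_{n\ge1}$
in this quotient with $t_1\le t_2\le\cdots$. It is compact and metrizable in the product
topology. For $t<T$, the sequence $v^t\in\V$ is obtained by replacing with $\partial$ all
terms such that $t_n>t$.

Let $\mathcal B\subset L^1([0,T))$ be the set of real paths $\eta$ of finite total
variation $\|\eta\|=\Var_{|\cdot|}(\eta)$, and put $\|\eta\|=\infty$ outside $\mathcal B$.
By Helly's theorem, $\|\cdot\|$ is inf-compact on $L^1$. For
$z=(v,\eta)\in\Z:=\V\times\mathcal B$ and $0\le t<T$, set
\[
S_t(z)=(v^t,\eta_t),\qquad \Z_t=\sigma(S_s,\ s\le t).
\]
The map $t\mapsto S_t(z)$ is right-continuous, and $v^s=v^t$ for all $s>t$ close enough to
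$t$. The maps $S_t$ separate points and generate the Borel $\sigma$-field of $\Z$. If
$z_k\to z$, then $S_t(z_k)\to S_t(z)$ in $dt$-measure.

A \emph{mixed strategy} is a random element $z$ of $\Z$ such that $S_t(z)$ is
$\F_t$-measurable for every $t<T$. Equivalently, it consists of an impulse strategy with
values in $U$ and an adapted process $\eta$. A \emph{randomized strategy} is a kernel $Q$
from $\Omega$ to $\Z$ such that $Q(\cdot,A)$ is $\F_t$-measurable for all $t<T$ and
$A\in\Z_t$.

Fix a Borel injection $\iota:U\to[0,1]$. Order $\V$ by comparing the real sequences
$(t_1,\iota(b_1),t_2,\iota(b_2),\dots)$ lexicographically, with $\partial$ coded as
$(T,0)$. Let $z=(v,\eta)$ and $z'=(v',\eta')$ be given. If $v=v'$, put $\sigma=T$.
Otherwise put $\sigma=t_n\wedge t'_n$, where $n$ is the first index at which $v$ and $v'$
differ. Then $v^t\ne v'^t$ exactly when $t\ge\sigma$, and for such $t$ the truncated
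sequences are in the same order as $v$ and $v'$.

If $\sigma<T$, relabel $z,z'$ as $z^1,z^2$ so that $(\eta^1_{\sigma-},v^1)$ precedes
$(\eta^2_{\sigma-},v^2)$ lexicographically. If $\sigma=T$, the labelling is immaterial.
The \emph{sorted pair} is $z^\dn=(v^1,\eta^\dn)$, $z^\up=(v^2,\eta^\up)$, where
\[
(\eta^\dn_t,\eta^\up_t)=
\begin{cases}(\eta_t\wedge\eta'_t,\ \eta_t\vee\eta'_t),&t<\sigma,\\
(\eta^1_t,\ \eta^2_t),&t\ge\sigma.\end{cases}
\]

\begin{lem}\label{sort}
(i) For each $t$, the unordered pairs $\{S_t(z^\dn),S_t(z^\up)\}$ and
$\{S_t(z),S_t(z')\}$ coincide.

(ii) $S_t(z^\dn)$ and $S_t(z^\up)$ are $\Z_t\otimes\Z_t$-measurable functions of $(z,z')$.

(iii) For $a$ as in Definition~\ref{loclin},
$\Var_a(\eta^\dn)+\Var_a(\eta^\up)\le\Var_a(\eta)+\Var_a(\eta')$. In particular
$z^\dn,z^\up\in\Z$.
\end{lem}

\begin{proof}
Part (i) holds because $v^t=v'^t$ for $t<\sigma$. For (ii), note that
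$\{\sigma\le t\}=\{v^t\ne v'^t\}$. On this set, $\sigma$ and the labelling are Borel
functions of the two trajectories up to time $t$. For (iii), convexity of $a$ gives
\[
a(x\wedge x'-y\wedge y')+a(x\vee x'-y\vee y')\le a(x-y)+a(x'-y').
\]
This proves the inequality for the variations over $(-\infty,\sigma)$. If $\sigma<T$, then
$\eta^\dn_{\sigma-}=\eta^1_{\sigma-}$ and $\eta^\up_{\sigma-}=\eta^2_{\sigma-}$. So the
jumps at $\sigma$ and the variations over $[\sigma,T)$ are those of $\eta^1$ and $\eta^2$.
Lemma~\ref{var}(ii) completes the proof.
\end{proof}

The key point is that sorting changes the marginals of every non-degenerate law.

\begin{lem}\label{dirac}
Let $z,z'$ be independent with law $\mu$ on $\Z$, and let $\mu_t$ be the law of $S_t(z)$.
If $S_t(z^\dn)$ and $S_t(z^\up)$ both have law $\mu_t$ for every $t<T$, then $\mu$ is a
Dirac mass.
\end{lem}

\begin{proof}
By right-continuity, it is enough to show that every $\mu_t$ is a Dirac mass. Suppose not,
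and let $\rho<T$ be the infimum of the times at which it is not. The trajectory
$(S_t(z))_{t<\rho}$ is a.s.\ deterministic. Hence $\sigma\ge\rho$ and
$\eta_{\rho-}=\eta'_{\rho-}$ a.s.

\step{1}{$v^\rho$ is deterministic.} If $\sigma>\rho$, then $v^\rho=v'^\rho$. If
$\sigma=\rho$, the labelling is decided by the order of $\V$. In both cases the first
components of $S_\rho(z^\dn)$ and $S_\rho(z^\up)$ are the smaller and the larger of
$v^\rho$ and $v'^\rho$. Two ordered real random variables with the same law are a.s.\
equal. Applying this to one coordinate after another, we get $v^\rho=v'^\rho$ a.s. By
independence, $v^\rho$ is a.s.\ equal to a constant $w$.

\medskip
Call a strategy \emph{alive} at time $t\ge\rho$ if its sequence truncated at $t$ equals
$w$, and \emph{dead} otherwise. A dead strategy stays dead. Let $D_t$ be the probability
that $z$ is dead at $t$. Since $D_t\to0$ as $t\downarrow\rho$, we can fix
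$\rho'\in(\rho,T)$ with $D_{\rho'}<1/3$.

\step{2}{For $t\in[\rho,\rho']$, $\eta_t$ is a.s.\ constant on the event that $z$ is alive
at $t$.} Fix $x\in\R$, and write $D=D_t$, $G=\mu_t(\{w\}\times(x,\infty))$ and
$F=\mu_t(\{w\}\times(-\infty,x])$. Thus $F+G+D=1$.

Suppose that $S_t(z^\dn)\in\{w\}\times(x,\infty)$. If both copies are alive, then
$\sigma>t$, so both $\eta_t$ and $\eta'_t$ exceed $x$. Otherwise, by
Lemma~\ref{sort}(i), one copy is dead and the other has its state in
$\{w\}\times(x,\infty)$. Since $S_t(z^\dn)$ has law $\mu_t$, it follows that
\[
G\le G^2+2GD,\qquad\text{and likewise, using }z^\up,\qquad F\le F^2+2FD .
\]
If $F$ and $G$ were both positive, we would have $2\le F+G+4D=1+3D$, contrary to $D<1/3$.
So $FG=0$ for every $x$, which is the claim.

\step{3}{$D_{\rho'}=0$.} Suppose that exactly one copy is dead at $\rho'$. Then
$\sigma\in(\rho,\rho']$ is the date of its first impulse after $\rho$, and its sequence is
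the smaller one in $\V$. By Step 2 at rational times, a.s.\
$\eta_{\sigma-}=\eta'_{\sigma-}$. So the dead copy receives the label $1$, and $z^\up$ is
alive at $\rho'$. Therefore $z^\up$ is dead at $\rho'$ only if both copies are. This gives
$D_{\rho'}=D_{\rho'}^2$, whence $D_{\rho'}=0$.

\medskip
By Steps 2 and 3, $\mu_t$ is a Dirac mass for all $t\le\rho'$. This contradicts the
definition of $\rho$.
\end{proof}

\begin{thm}\label{mixed}
Let $R:\Omega\times\Z\to[-\infty,\infty)$ be jointly measurable. Suppose that, for every
$\omega$:
\begin{itemize}
\item[(R1)] $R$ is u.s.c.\ in $z$;
\item[(R2)] $R(z)\le\Gamma-c\|\eta\|$, where $\Gamma$ is a fixed integrable random variable
and $c>0$ is a constant;
\item[(R3)] $R(z^\dn)+R(z^\up)\ge R(z)+R(z')$ for all $z,z'$.
\end{itemize}
Then the supremum of $\E\,Q(R)$ over all randomized strategies is attained by a mixed
strategy.
\end{thm}

\begin{proof}
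Denote the supremum by $J^*$. We may assume that $J^*>-\infty$.

\step{1}{The set $\mathcal O$ of optimal randomized strategies is non-empty, convex and
compact.} Extend $R$ by $-\infty$ to the Polish space $\V\times L^1$. The extension is
u.s.c., because by (R2) its superlevel sets are closed subsets of compact subsets of $\Z$.
Again by (R2), all randomized strategies with $\E\,Q(R)\ge J^*-1$ lie in one set
$\mathcal K=\{Q:\E\,Q(\|\eta\|)\le M\}$. This set is compact by
Proposition~\ref{young}(i), and its elements are carried by $\Z$.

For $t<T$, let $\mathcal C_t$ be the class of finite products of functions
$z\mapsto\int_0^tg(s,S_s(z))\,ds$, with $g$ bounded and continuous. These functions are
bounded and continuous on $\V\times L^1$. By right-continuity of $s\mapsto S_s(z)$, they
generate on $\Z$ the $\sigma$-field $\sigma(S_s,\ s<t)$. By the monotone class theorem and
right-continuity of $(\F_t)$, a kernel $Q\in\mathcal K$ is therefore a randomized strategy
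if and only if $Q(f)$ is $\F_t$-measurable for all $t<T$ and $f\in\mathcal C_t$. This
means that
\[
\E\big[(Y-\E[Y|\F_t])\,Q(f)\big]=0\quad\text{for all bounded random variables }Y,
\]
which is a closed condition. The claim now follows from Proposition~\ref{young}(ii).

\step{2}{Choice of an extreme flow of marginals.} Consider the family of real numbers
\[
\Theta(Q)=\Big(\E\Big[Y\int_\Z\int_0^Tg(s,S_s(z))\,ds\,Q(dz)\Big]\Big)_{Y,g},
\]
indexed by the bounded random variables $Y$ and the bounded continuous functions $g$. The
map $\Theta$ is affine and continuous into a product of real lines. By the Krein--Milman
theorem, there is $Q\in\mathcal O$ such that $\Theta(Q)$ is an extreme point of
$\Theta(\mathcal O)$.

\step{3}{$Q$ is not random.} Let $Q^\dn(\omega)$ and $Q^\up(\omega)$ be the laws of
$z^\dn$ and $z^\up$ under $Q(\omega)\otimes Q(\omega)$. They are randomized strategies by
Lemma~\ref{sort}(ii). By (R3), $\E\,Q^\dn(R)+\E\,Q^\up(R)\ge2J^*$, so both belong to
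$\mathcal O$. Lemma~\ref{sort}(i) gives $\Theta(Q^\dn)+\Theta(Q^\up)=2\Theta(Q)$. By
extremality, $\Theta(Q^\dn)=\Theta(Q^\up)=\Theta(Q)$.

Let $g$ run through a countable measure-determining family. We find that, for almost every
$\omega$, the laws of $S_t$ under $Q^\dn(\omega)$, $Q^\up(\omega)$ and $Q(\omega)$ agree
for a.e.\ $t$. By right-continuity they agree for all $t<T$. By Lemma~\ref{dirac},
$Q(\omega)$ is a.s.\ the Dirac mass at a point $z(\omega)$. For $A\in\Z_t$ we have
$\ind_{[z\in A]}=Q(\cdot,A)$ a.s., so $z$ is a mixed strategy.
\end{proof}

\section{Optimal control over impulse strategies}
For impulses alone, the reward needs no structure and no cost has to be present.

\begin{thm}\label{abstract}
On any stochastic basis, let $U$ be a compact metric space. Let
$\Phi:\Omega\times\V\to[-\infty,\infty)$ be jointly measurable, u.s.c.\ in $v$ and bounded
above by an integrable random variable. Then $\E\,\Phi(\delta)$ attains its supremum over
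all impulse strategies $\delta$ with values in $U$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{mixed} with $R(v,\eta)=\Phi(v)$ if $\eta=0$, and $R=-\infty$ otherwise.
Condition (R3) holds because sorting only permutes $v$ and $v'$.
\end{proof}

\begin{remark}
As long as $\Phi$ is u.s.c., this allows path-dependent rewards, exponential utilities and
random state-dependent costs. It also allows closed constraints such as
$\tau_{n+1}\ge(\tau_n+\Delta)\wedge T$ and, after a deterministic change of time, an
infinite horizon. No adaptedness is required of $\Phi$, so partial information is included.
\end{remark}

We return to additive displacements. Let $c>0$ and let $\varphi:\R^l\to[c,\infty]$ be
inf-compact. Take for $U$ the one-point compactification of $\R^l$, with
$\varphi(\infty)=\infty$. With $a$ and $e$ as in Definition~\ref{loclin}, put
\[
\kappa(z)=\sum_n\varphi(b_n)\ind_{[t_n<T]}+\Var_a(\eta).
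\]
If $\kappa(z)<\infty$, then $z$ has finitely many impulses and we set
\[
X_t(z)=\sum_nb_n\ind_{[t_n\le t]}+\eta_te,\qquad
R(z)=\int_0^Th(t,L_t+X_t(z))\,dt-\kappa(z).
\]
Otherwise we set $R(z)=-\infty$.

\begin{propo}\label{additive}
Suppose that (A1) holds, and that $h(t,L_t+X_t(z))\le H_t+\theta\kappa(z)/T$ whenever
$\kappa(z)<\infty$, with $H$ and $\theta$ as in (A2). Then some mixed strategy maximizes
$\E\,R(z)$. The same is true among strategies with at most $n$ impulses. If
$a_+=a_-=\infty$ and $\{\varphi<\infty\}$ is a finite set, the semicontinuity of $h$ is not
needed.
\end{propo}

\begin{proof}
We have $R\le\int_0^TH_t\,dt-(1-\theta)\kappa$ and
$\kappa\ge\min(a_+,a_-,1)\|\eta\|$, which gives (R2). Since $X_t(z)$ is a function of
$S_t(z)$, (R3) follows from Lemma~\ref{sort}(i) and (iii).

For (R1), let $z_k\to z$ with $R(z_k)$ converging to a finite limit. Then $\kappa(z_k)$ is
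bounded. Along a subsequence, $\eta_k\to\eta$ a.e. Since $\varphi$ is l.s.c.\ on $U$,
Lemma~\ref{var}(iii) gives $\kappa(z)\le\liminf_k\kappa(z_k)$. In particular $z$ has
finitely many impulses, all of them in $\R^l$. Hence $X_t(z_k)\to X_t(z)$ for a.e.\ $t$.
The reverse Fatou lemma now yields $\lim_kR(z_k)\le R(z)$. In the last case of the
statement we have $X_t(z_k)=X_t(z)$ for large $k$, so no semicontinuity is used.

Theorem~\ref{mixed} therefore applies. For the constrained problem, set $R=-\infty$ outside
the closed set $\{t_{n+1}=T\}$. This preserves (R1)--(R3).
\end{proof}

When $a_+=a_-=\infty$, a finite cost forces $\eta=0$. We then recover the existence
statement of Theorem 6.1 in the arXiv version of Djehiche, Hamad\`ene and Hdhiri (2010),
now for any filtration. For u.s.c.\ rewards it extends to any impulse set on which the cost
is inf-compact. Their convergence of the bounded problems can also be quantified.

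\begin{corollary}
In Proposition~\ref{additive}, let $a_+=a_-=\infty$ and $0\le h\le\gamma$, with
$\gamma T>c$. Let $V$ be the optimal value, and $V_n$ the optimal value with at most $n$
impulses. Then
\[
0\le V-V_n\le\gamma T\Big(1-\frac{c}{\gamma T}\Big)^{n+1}.
\]
\end{corollary}

\begin{proof}
Let $N$ be the number of impulses of an optimal strategy; it is integrable. Put
$s_j=\E(N-j)^+$, $q=1-c/(\gamma T)$ and $d=(V-V_n)/(\gamma T)$. For $j\le n$, compare this
strategy with the one that keeps only its first $j$ impulses. We obtain
\[
d\le\PP(N>j)-(1-q)s_j=qs_j-s_{j+1}.
\]
Thus $y_j=d+(1-q)s_j$ satisfies $y_0\le1$ and $y_{j+1}\le qy_j$ for $j\le n$. Hence
$d\le y_{n+1}\le q^{n+1}$.
\end{proof}

\section{Problems without an optimal control}
Throughout this section $\psi$ is an inf-compact cost and $L=0$. We shall build a reward
that forces the control to follow one of two moving points. Random exchanges of the two
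points will accumulate at time $0$, so that no adapted choice between them is possible.

A \emph{pair} is a couple $(x,y)$ of distinct points of $\R^l$, and its \emph{difference}
is $y-x$. A \emph{move} keeps one of the two points, say $y$, and replaces the other one by
a point $x'$ such that
\begin{equation}\label{move}
\psi(x'-x)<\psi(y-x)+\psi(x'-y).
\end{equation}
Necessarily $x'\ne y$. The cost of the move is $\psi(x'-x)$. The \emph{successor} of $x$ is
$x'$, and that of $y$ is $y$. The idle move $x'=x$ is always allowed. Translates of moves
are moves.

\begin{lem}\label{shift}
Let $x\ne y$, $x'\ne y$ and $\psi(x'-x)<\infty$. Then two moves, of total cost
$\psi(x'-x)$, lead from $(x,y)$ to one of the pairs $(x',y)$ and $(y,x')$.
\end{lem}

\begin{proof}
If \eqref{move} holds, use that move and an idle one. Otherwise
$\psi(x'-x)=\psi(y-x)+\psi(x'-y)$, and both terms are smaller than $\psi(x'-x)$. So
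$(x,y)\to(x,x')$ and $(x,x')\to(y,x')$ are moves.
\end{proof}

We call a couple of vectors $(p,q)$ \emph{free} if
\begin{equation}\label{free}
\begin{aligned}
\psi(q)&<\psi(-p)+\psi(p+q),\qquad&\psi(p)&<\psi(p+q)+\psi(-q),\\
\psi(p)&<\psi(q)+\psi(p-q),&\psi(q)&<\psi(q-p)+\psi(p).
\end{aligned}
\end{equation}
Then $p,q\ne0$. Read row by row, the four inequalities say that
\begin{equation}\label{exchange}
(0,p)\to(0,p+q)\to(p,p+q)\to(2p,p+q)\to(2p+q,p+q)
\end{equation}
is a sequence of moves. This sequence reverses the sign of the difference.

\begin{lem}\label{dichotomy}
If $\psi$ is not locally linear, then for every $\eps>0$ there is a free couple $(p,q)$
with $\psi(p)<\eps$ and $\psi(q)<\eps$.
\end{lem}

\begin{proof}
Suppose that there is no such couple for some $\eps\in(0,1)$. We show that $\psi$ is
locally linear. This is clear if $\psi$ has a fixed part. Otherwise choose $q_k\ne0$ with
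$\psi(q_k)\to0$. By Lemma~\ref{var}(i), $q_k\to0$, and along a subsequence
\[
q_k/|q_k|\to e,\qquad\psi(\pm q_k)/|q_k|\to a_\pm\in(0,\infty].
\]
Let $\psi_0$ be the corresponding function. For $s>0$ and $n_k=\lfloor s/|q_k|\rfloor$ we
have $\pm n_kq_k\to\pm se$. By lower semicontinuity and subadditivity,
$\psi(\pm se)\le sa_\pm$. Thus $\psi\le\psi_0$. It remains to show that
$\psi(p)\ge\psi_0(p)$ whenever $0<\psi(p)<\eps$.

Fix $q=q_k$ with $\psi(q)<\eps$. Let $p'$ satisfy $\psi(p')<\eps$ and $|p'|>K\psi(q)$. By
Lemma~\ref{var}(i), both $\psi(p')$ and $\psi(-p')$ exceed $\psi(q)$. So the first and the
last inequalities in \eqref{free} hold for $(p',q)$, and one of the other two must fail. By
subadditivity this means that
\[
\psi(p')=\psi(p'-q')+\psi(q')\qquad\text{with }q'=q\text{ or }q'=-q.
\]
Start from $p'=p$, and replace $p'$ by $p'-q'$ as long as $|p'|>K\psi(q)$. Each replacement
lowers $\psi(p')$ by at least $\min(\psi(q),\psi(-q))>0$, so the procedure stops. It
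produces an integer $m_k$ such that
\[
|p-m_kq_k|\le K\psi(q_k),\qquad\psi(p)\ge m_k^+\psi(q_k)+m_k^-\psi(-q_k).
\]
Letting $k\to\infty$, we find that $p=se$ with $s=\lim_km_k|q_k|\ne0$, and that
$\psi(p)\ge a(s)$.
\end{proof}

\begin{lem}\label{potential}
For every move of cost $c$ there is a continuous function $f:\R^l\to[0,c]$, called its
\emph{potential}, such that
\[
D(w,w'):=\psi(w'-w)-f(w')+f(w)\ge0\qquad\text{for all }w,w'\in\R^l .
\]
Moreover, for $w$ in the old pair and $w'$ in the new one, $D(w,w')=0$ if and only if $w'$
is the successor of $w$.
\end{lem}

\begin{proof}
For an idle move take $f=0$. Otherwise, \eqref{move} and the positivity of $\psi$ allow us
to choose $\lambda\in[0,c]$ with $c-\psi(x'-y)<\lambda<\psi(y-x)$. Let $g$ be the sum of
the three functions given by Lemma~\ref{modulus} for $\psi$ at the points $x'-x$, $y-x$ and
$x'-y$, the level in each case being the value of $\psi\wedge c$ at that point. Put
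\[
\tilde\psi(\xi)=\inf_{\xi'}\{\psi(\xi')+g(|\xi-\xi'|)\}.
\]
Since $g$ is subadditive, non-decreasing and continuous, $\tilde\psi$ is subadditive and
continuous. Also $0\le\tilde\psi\le\psi$, and $\tilde\psi\ge\psi\wedge c$ at the three
points. The function
\[
f=\min\{c,\ \tilde\psi(\cdot-x),\ \lambda+\tilde\psi(\cdot-y)\}
\]
satisfies $f(w')-f(w)\le\tilde\psi(w'-w)$, as well as $f(x)=0$, $f(y)=\lambda$ and
$f(x')=c$. Hence $D(x,x')=D(y,y)=0$, while $D(x,y)>0$ and $D(y,x')>0$.
\end{proof}

\begin{propo}\label{counter}
Suppose that $\psi$ is inf-compact and not locally linear, and let $\gamma>0$. On any
Brownian basis there is an adapted reward $h$, continuous in $(t,x)$ and with values in
$[0,\gamma]$, for which $\sup_XJ(X)$ is approached by finite impulse strategies but is
attained by no control.
\end{propo}

\begin{proof}
Let $\beta=\min(1,\gamma T/80)$, $\alpha_k=\beta4^{-k}$ and $T_k=2^{-k}T$.

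\step{1}{Construction of the reward.} By Lemma~\ref{dichotomy}, we can choose free couples
$(p_k,q_k)$, $k\ge1$, with $\psi(p_k),\psi(q_k)\le\alpha_k$ and $|p_{k+1}|<|p_k|$. For each
$k$ and each sign $s$ we fix a route of eight moves, each of cost at most $\alpha_k$, from
$(0,p_{k+1})$ to a pair with difference $sp_k$.

The first four moves do not depend on $s$. By Lemma~\ref{shift}, they can be chosen to lead
to the set $\{0,p_{k+1}+p_k\}$ and then to the set $\{p_{k+1},p_{k+1}+p_k\}$. The
difference is now $\pm p_k$. The last four moves are idle if it equals $sp_k$. Otherwise
they are the moves \eqref{exchange} for $(p_k,q_k)$, translated by $p_{k+1}$. Write the
final set as $\{d_k(s),d_k(s)+p_k\}$. All points on the route have norm at most
$9K\alpha_k$.

Let $\zeta_k$ be the sign of the first coordinate of $B_{T_k}-B_{T_{k+1}}$, and put
$m_k=\sum_{i\ge k}d_i(\zeta_i)$. Both are $\F_{T_k}$-measurable. Divide \emph{block} $k$,
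the interval $[T_k,T_{k-1})$, into eight equal intervals closed on the left. At their left
endpoints perform the moves of the route $(k,\zeta_k)$, translated by $m_{k+1}$. Block $k$
thus leads from $\{m_{k+1},m_{k+1}+p_{k+1}\}$ to $\{m_k,m_k+p_k\}$.

Number the small intervals backwards in time as $I_1,I_2,\dots$, so that $I_j$ lies in
block $k=\lceil j/8\rceil$. Let $\Pi_j$ be the two-point set occupied during $I_j$. Fix a
potential for each move of each route. Let $f_j$ and $D_j$ be the translated functions that
correspond to the move from $\Pi_{j+1}$ to $\Pi_j$, and put $f_0=0$. Let $\nu_j$ be the
symmetric triangular probability density on $I_j$, so that $\nu_j\le16\cdot2^k/T$. Set
$h=\gamma/2$ at times $0$ and $T$, and for $t\in I_j$ set
\begin{equation}\label{h}
h(t,x)=\frac\gamma2+\nu_j(t)\big[f_j(x)-f_{j-1}(x)-\pi_j(x)\big],\qquad
\pi_j(x)=\alpha_k\min(1,\dist(x,\Pi_j)).
\end{equation}
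The bracket is at most $5\alpha_k$ in absolute value, so
$|h-\gamma/2|\le80\beta2^{-k}/T$ on block $k$. Hence $0\le h\le\gamma$, and $h$ is
continuous in $(t,x)$. The first move of block $k-1$ does not depend on $\zeta_{k-1}$.
Therefore the bracket is $\F_{T_k}$-measurable throughout block $k$, and $h$ is adapted.

\step{2}{A pathwise upper bound.} Fix $\omega$ and a path $X$ with $\Var_\psi(X)<\infty$.
For any times $u_j\in I_j$, summation by parts gives
\begin{align}
\sum_{j\le n}(f_j-f_{j-1})(X_{u_j})
&=f_n(X_{u_n})+\sum_{j<n}\big[f_j(X_{u_j})-f_j(X_{u_{j+1}})\big]\label{parts}\\
&\le f_n(0)+\Var_\psi(X)-\sum_{j<n}D_j(X_{u_{j+1}},X_{u_j}).\notag
\end{align}
Here we used $f_n(X_{u_n})\le f_n(0)+\psi(X_{u_n})$. Average over independent times $u_j$
with densities $\nu_j$, and let $n\to\infty$. Since $f_n(0)\to0$, the payoff of $X$ is at
most
\begin{equation}\label{slack}
\frac{\gamma T}2-\sum_{j\ge1}\iint\big[\pi_j(X_u)+D_j(X_{u'},X_u)\big]\,
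\nu_j(u)\nu_{j+1}(u')\,du\,du'\ \le\ \frac{\gamma T}2 .
\end{equation}

Suppose that the payoff equals $\gamma T/2$. Then $X_u\in\Pi_j$ for a.e.\ $u\in I_j$. By
Lemma~\ref{potential}, $X_u$ is the successor of $X_{u'}$ for a.e.\
$(u,u')\in I_j\times I_{j+1}$. By right-continuity, $X$ is then equal on each $I_j$ to a
constant $x_j\in\Pi_j$, and $x_j$ is the successor of $x_{j+1}$. We call such a sequence
$(x_j)$ a \emph{branch}.

\step{3}{The value is $\gamma T/2$.} Let $X^k$ vanish before $T_k$, and from then on let it
follow the successors of the point $m_{k+1}$. This is a finite impulse strategy. Put
$n=8k$, and let $x_n$ be its position on $I_n$. By \eqref{parts}, its payoff is
\[
\frac{\gamma T}2+f_n(x_n)-\psi(x_n)+\int_0^{T_k}\Big(h(t,0)-\frac\gamma2\Big)\,dt .
\]
The predecessors $x_j$, $j>n$, of $x_n$ tend to $0$, and
$\psi(x_n-x_j)\le8\sum_{i\ge k}\alpha_i$. By lower semicontinuity, $\psi(x_n)$ obeys the
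same bound. Hence $J(X^k)\to\gamma T/2$.

\step{4}{No control is optimal.} By Step 2, an optimal control follows a branch a.s. Put
$\lambda_k=1$ if it ends block $k$ at $m_k$, and $\lambda_k=-1$ if it ends that block at
$m_k+p_k$. The route in block $k$ turns the difference $p_{k+1}$ into $\zeta_kp_k$.
Therefore
\[
\lambda_k=\zeta_k\lambda_{k+1},\qquad k\ge1 .
\]
Since the control is adapted, $\lambda_{k+1}$ is $\F_{T_k}$-measurable, and by this equation
so is $\lambda_k$. This holds for every $k$. So $\lambda_{k+1}$ is in fact
$\F_{T_{k+1}}$-measurable, hence independent of $\zeta_k$, and $\E\lambda_k=0$.

Let $\mathcal G_k=\sigma(B_t-B_{T_k},\ T_k\le t\le T)$. This $\sigma$-field is independent
of $\F_{T_k}$, and $\zeta_1,\dots,\zeta_{k-1}$ are $\mathcal G_k$-measurable. Thus
\[
\E[\lambda_1|\mathcal G_k]=\zeta_1\cdots\zeta_{k-1}\,\E\lambda_k=0 .
\]
The $\mathcal G_k$ increase and generate $\F_T$ up to null sets. Martingale convergence
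gives $\lambda_1=0$, which is absurd.
\end{proof}

\section{A characterization of the solvable costs}
We can now state the main result.

\begin{thm}\label{main}
For a cost $\psi:\R^l\to[0,\infty]$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] On every stochastic basis, and for all $(L,h)$ satisfying Assumption (A), there
is an optimal control.
\item[(ii)] On some Brownian basis, with $L=0$, there is an optimal control for every
bounded, non-negative, adapted reward $h$ that is continuous in $(t,x)$.
\item[(iii)] $\psi$ is inf-compact and locally linear.
\end{itemize}
When they hold, the optimal control in (i) can be taken of the form
$\sum_n\xi_n\ind_{[\tau_n\le t]}+\eta_te$. Here $(\tau_n,\xi_n)$ is a finite impulse
strategy, $\eta$ is a real adapted process of finite variation, and $\eta=0$ if $\psi$ has
a fixed part.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). The remaining implications take two steps.

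\step{1}{(iii) implies (i).} We may assume that $\sup J>-\infty$, since otherwise $X=0$ is
optimal. Let $\eps$, $e$ and $a$ be as in Definition~\ref{loclin}, and use the notation of
Section 5 with $\varphi=\psi\vee\eps$. By subadditivity and \eqref{below},
\begin{equation}\label{compare}
\psi(X_t(z))\le\Var_\psi(X(z))\le\kappa(z).
\end{equation}
So (A2) implies the growth condition of Proposition~\ref{additive}. Let $z^*$ be an optimal
mixed strategy.

Let $X$ be a control with $J(X)>-\infty$, so that $\Var_\psi(X)<\infty$ a.s. Apply
Lemma~\ref{var}(iv). On the partitions it provides, the increments of $Y=X-X^\eps$ have
cost less than $\eps$, so $\psi=\psi_0$ at each of them. Summing, we get
$\psi_0(Y_t-Y_s)\le C^\eps_t-C^\eps_s$ for all $s<t$. Hence $Y=\eta e$ for a real adapted
process $\eta$, and
\[
\Var_a(\eta)\le\Var_\psi(X)-\sum_s\psi(\Delta X^\eps_s).
\]
The large jumps of $X$ and the process $\eta$ form a mixed strategy $z$ with $X(z)=X$ and
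$\kappa(z)\le\Var_\psi(X)$. Using \eqref{compare} once more, we obtain
\[
J(X)\le\E\,R(z)\le\E\,R(z^*)\le J(X(z^*)).
\]
In particular $\kappa(z^*)<\infty$ a.s., and $X(z^*)$ is an optimal control of the stated
form.

\step{2}{(ii) implies (iii).} By Proposition~\ref{counter}, it is enough to show that
$\psi$ is inf-compact. Suppose it is not. Equip the one-point compactification of $\R^l$
with a metric $d$, and put $\psi(\infty)=\infty$. Then $\psi$ fails to be l.s.c.\ at some
point $p$ of this space, that is, $\lambda:=\liminf_{x\to p}\psi(x)<\psi(p)$. Take $g$ from
Lemma~\ref{modulus}, and define a deterministic reward by
\[
Th(x)=M-g(d(x,p))-d(x,p),
\]
with $M$ so large that $h\ge0$. On $\R^l$, the function $Th-\psi$ has supremum $M-\lambda$
and does not attain it. The payoff of any path $X$ is at most
$T^{-1}\int_0^T(Th-\psi)(X_t)\,dt<M-\lambda$. On the other hand, the constant control
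$X\equiv x$ has payoff $Th(x)-\psi(x)$. So no control is optimal, which contradicts (ii).
\end{proof}

Within the class of finite impulse strategies, the fixed cost assumed in the earlier works
turns out to be necessary.

\begin{corollary}\label{finite}
If only finite impulse strategies are admitted, then each of (i) and (ii) holds if and only
if $\psi$ is inf-compact and has a fixed part.
\end{corollary}

\begin{proof}
Sufficiency is part of Theorem~\ref{main}. In Step 2 above and in
Proposition~\ref{counter}, the value is approached by finite strategies. It remains to
treat an inf-compact, locally linear cost with, say, $a_+<\infty$.

Choose $s>0$ with $sa_+<\eps$ and put $p=se$, so that $\psi(p)=sa_+$. Let
$y_t=\min(2t/T,1)\,p$. Let $\nu$ and $\nu'$ be the triangular densities on $[0,T/2]$ and
$[T/2,T]$. Take $g$ from Lemma~\ref{modulus} for $\psi$ at $p$, with $\lambda=\psi(p)$. For
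a large constant $M$, set
\[
h(t,x)=M-\nu(t)\min(1,|x-y_t|)-\nu'(t)\,g(|x-p|).
\]
Since $\Var_\psi(X)\ge\int\nu'(t)\psi(X_t)\,dt$, the payoff of a path $X$ is at most
\[
MT-\psi(p)-\int\nu(t)\min(1,|X_t-y_t|)\,dt .
\]
For a step function this is less than $MT-\psi(p)$. But staircase approximations of $y$
have payoffs tending to $MT-\psi(p)$.
\end{proof}

Finally we examine rewards that are Lipschitz in $x$, uniformly in $(t,\omega)$. This extra
regularity restores existence for the costs $|\xi|^\alpha$, $0<\alpha<1$, but not for
norms.

\begin{propo}\label{lip}
(i) Let $\psi$ be an inf-compact cost with $\psi(\xi)/|\xi|\to\infty$ as $\xi\to0$. If (A)
holds and $h$ is uniformly Lipschitz in $x$, then some finite impulse strategy is optimal
among all controls.

(ii) Let $\psi$ be a norm on $\R^l$ with $l\ge2$. On any Brownian basis there is a bounded,
non-negative, adapted reward, continuous in $(t,x)$ and uniformly Lipschitz in $x$, for
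which no control is optimal.
\end{propo}

\begin{proof}
(i) By Lemma~\ref{var}(i), there is $\eps>0$ such that
$h(t,x+\xi)-h(t,x)\le\psi(\xi)/T$ whenever $\psi(\xi)<\eps$. For a path $X$ of finite cost,
Lemma~\ref{var}(iv) then gives $h(t,L_t+X_t)\le h(t,L_t+X^\eps_t)+C^\eps_t/T$. So the payoff
of $X$ is at most that of $X^\eps$. Now apply Proposition~\ref{additive} with
$\varphi=\psi\vee\eps$ and $a_+=a_-=\infty$, and use \eqref{compare}.

(ii) We modify the proof of Proposition~\ref{counter}, measuring distances and Lipschitz
constants with $\psi$. Take a unit vector $p$ and unit vectors $\hat q_k\to p$ with
$\hat q_k\ne\pm p$. Take linear forms $\ell_k$ of norm one with $\ell_k(\hat q_k)=1$. After
passing to a subsequence, $\ell_k$ is within $\alpha_k$ of a linear form $\ell$ of norm
one, and $\ell(p)=1$. The couples $(p_k,q_k)=(\alpha_kp,\alpha_k\hat q_k)$ are free, because
$\psi(\pm p_k)=\psi(\pm q_k)$ and $p_k\pm q_k\ne0$. We use them to build the routes.

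If $I_j$ lies in block $k$, the displacement $\xi$ of move $j$ satisfies
$\ell^j(\xi)=\psi(\xi)$ for some choice of $\ell^j\in\{\ell,\ell_k\}$. This includes the two
pieces into which Lemma~\ref{shift} may split a displacement, since their costs add up. We
make this choice once for each move of each route. Then
\[
\tilde f_j=(1-\alpha_k)\ell^j+\alpha_kf_j
\]
has all the properties in Lemma~\ref{potential} except the bounds $0\le f\le c$. Moreover
$|\tilde f_j(0)|\le\alpha_k$, and $\tilde f_j-\ell$ is $3\alpha_k$-Lipschitz. Put
$\tilde f_0=0$. Then $\tilde f_j-\tilde f_{j-1}$ is $\Lambda_j$-Lipschitz, where
$\Lambda_1=1$ and $\Lambda_j=15\alpha_k$ for $j\ge2$.

In \eqref{h}, replace $f_j$ by $\tilde f_j$ and take $\pi_j=\Lambda_j\dist(\cdot,\Pi_j)$.
The bracket is now $2\Lambda_j$-Lipschitz. It is bounded above by its maximum on $\Pi_j$,
which is $O(\alpha_k)$, and its absolute value is $O(\alpha_k(1+|x|))$. Thus $h$ is adapted,
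continuous, uniformly Lipschitz in $x$, and bounded above by a constant $\gamma'>0$. Paths
of finite cost are bounded, $\tilde f_n(0)\to0$, and $\tilde f_n(x_n)\to0$ uniformly along
branches. So Steps 2--4 apply as before.

It remains to make $h$ bounded below. Choose $r>\gamma'T$ such that the ball
$\{\psi\le r\}$ contains every $\Pi_j$, and $M>0$ such that $h\ge-M$ on this ball. Replace
$h$ by $h\vee(-M)$. Paths that stay in the ball keep their payoff, and all other paths have
a negative payoff. So the value is still $\gamma T/2$, and it is still not attained. Adding
$M$ makes the reward non-negative.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{var}]
(i) Choose $K$ such that $\psi(\xi)\le2$ implies $|\xi|\le K$. If $0<\psi(\xi)\le1$, let
$n=\lceil1/\psi(\xi)\rceil$. Then $\psi(n\xi)\le2$, so $|\xi|\le K/n\le K\psi(\xi)$. If
$\psi(\xi)=0$, then $n|\xi|\le K$ for all $n$, so $\xi=0$.

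(ii) For $s<t$, subadditivity and lower semicontinuity give
\[
\psi(X_t-X_s)\le\psi(X_{t-}-X_s)+\psi(\Delta X_t),\qquad
\psi(X_{t-}-X_s)\le\Var_\psi(X;[s,t)).
\]
Applied to partitions containing $t$, this proves the inequality $\le$. For the converse,
join a partition of $(-\infty,t)$ and a partition of $[t,T)$ starting at $t$, insert a point
$s\uparrow t$, and use $\psi(\Delta X_t)\le\liminf_{s\uparrow t}\psi(X_t-X_s)$.

(iii) Since $X$ is right-continuous and $\psi$ is l.s.c., the supremum defining
$\Var_\psi(X)$ may be restricted to points at which $X^k\to X$. For such a partition the
claim follows from the lower semicontinuity of $\psi$.

(iv) Let $C_t=\Var_\psi(X;(-\infty,t])$, so that $\Var_\psi(X;[s,t])=C_t-C_s$. By (ii),
$C_t-C_{t-}=\psi(\Delta X_t)$. Hence there are finitely many large jumps. Moving the first
point of a partition of $[s,t]$ slightly to the right and using lower semicontinuity, we get
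$C_t-C_s\le C_t-C_{s+}$. So $C$ is right-continuous. Thus $C^\eps$ is non-decreasing and
c\`adl\`ag, and all its jumps are smaller than $\eps$. Every compact interval therefore has
a partition on which the increments of $C^\eps$ are smaller than $\eps$.

Finally, let $r_1<\dots<r_m$ be the dates of the large jumps in $(s,t]$. Then
\[
Y_t-Y_s=(X_{r_1-}-X_s)+(X_{r_2-}-X_{r_1})+\dots+(X_t-X_{r_m}).
\]
The cost of each term is at most the corresponding increment of $C$. Summing gives
$\psi(Y_t-Y_s)\le C^\eps_t-C^\eps_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{modulus}]
The function $m(r)=\sup_{d(x,p)\le r}(\lambda-f(x))^+$ is bounded and non-decreasing, and
$m(0+)=m(0)=0$. Let $g$ be the infimum of its non-decreasing affine majorants on
$[0,\infty)$. Then $g\ge m$, and $g$ is bounded, concave and non-decreasing. For every
$\eps>0$, some such majorant takes the value $\eps$ at $0$. Hence $g(0+)=g(0)=0$, and $g$ is
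continuous.
\end{proof}

\end{document}
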